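\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thmintro}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\R}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\Ud}{\dot U'}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
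\DeclareMathOperator{\Ind}{Ind}

\title[Verma modules for quantum symmetric pairs at roots of unity]
{Verma modules and irreducible characters\\ for quantum symmetric pairs at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study highest weight modules for the quasi-split quantum symmetric pair subalgebras of type AIII over any field, for all values of $q$ and of the coideal parameter.
In Part~1 we construct Verma modules for the divided power form, extending a theorem of L.~Wang over $\mathbb C(q)$.
In Part~2 we let $q$ be a root of unity. We show that every irreducible highest weight module, of finite or infinite dimension, is the tensor product of a restricted module and an irreducible module for the algebra at $q=1$. The second factor is a representation of the centraliser of a matrix, and this centraliser need not be reductive.
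In Part~3 we determine, in characteristic zero, the characters of all irreducible highest weight modules at all roots of unity in terms of finite and affine Kazhdan--Lusztig polynomials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An involution $\theta$ of a complex reductive Lie algebra $\mathfrak g$ determines a coideal subalgebra $U'\subset U_q(\mathfrak g)$ which deforms $U(\mathfrak g^\theta)$, see \cite{Le,Ko}. The triangular decomposition of $U_q(\mathfrak g)$ does not pass to $U'$, so highest weight theory for $U'$ has been built case by case. For type AIII see \cite{Wat,StW}. L.~Wang \cite[Theorem~1]{Wa} constructed Verma modules over $\mathbb C(q)$ for both quasi-split families of this type, and showed that the finite dimensional irreducible weight modules are among their quotients. Hoshino and Watanabe \cite{HW} then classified the finite dimensional irreducible modules in type AIII, in characteristic zero and for $q$ not a root of unity. At roots of unity there are the divided power form of \cite{BW}, the Frobenius morphism of \cite{BS} at odd order, and results on finite dimensional quotients such as Schur algebras \cite{MW,SoW}. For the De Concini--Kac form see \cite{SZ}.

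In this paper we extend Wang's theorem to every field and every $q$, and we describe \emph{all} irreducible quotients of Verma modules when $q$ is a root of unity. Our model is category $\mathcal O$ for Lusztig's quantum group \cite{AM}. Fix $N\ge2$ and put
\[
n=\lfloor N/2\rfloor,\qquad m=N-n,\qquad
\R=\begin{cases}\{1,\dots,n\}&N\text{ even},\\ \{0,1,\dots,n\}&N\text{ odd}.\end{cases}
\]
Weights lie in $\Z^\R=\bigoplus\Z\delta_j$, and characters are written in variables $X_j$, $j\in\R$. Put $\mathsf d_0=1$ and $\mathsf d_i=2$ for $i\geq1$. The algebra $U'\subset U_q(\gl_N)$ has a parameter $u$, which equals $1$ in \cite{Wa}.

We begin with the case $q=1$, in characteristic zero. Here $U'$ becomes the enveloping algebra of the centraliser $\fz\subset\gl_N$ of the matrix $H_0$ in \eqref{hecke}. This matrix is block diagonal, with blocks of size at most two indexed by $\R$. If $u^2\ne-1$, then $\fz\cong\gl_m\times\gl_n$. If $u^2=-1$, then $\epsilon=u^{-1}H_0-1$ is nilpotent and $\fz$ is not reductive. A highest weight of $\fz$ then consists of $\eta\in\Z^\R$ and the eigenvalues $\gamma_1,\dots,\gamma_n$ of the blocks of $\epsilon$. Put $\gamma_0=0$. For reductive $\mathfrak a$, let $\ell_{\mathfrak a}(\eta)$ be the character of the irreducible module of highest weight $\eta$, divided by its leading term. It is given by the Kazhdan--Lusztig formula.

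\begin{prop}\label{classical}
Let $u^2=-1$. Let $\fl\subset\gl_n$ be the centraliser of $\operatorname{diag}(\gamma_1,\dots,\gamma_n)$, and let $\eta'=\eta+\sum(\delta_i-\delta_j)$, summed over $1\le i<j\le n$ with $\gamma_i\ne\gamma_j$. The irreducible $\fz$-module of highest weight $(\eta,\gamma)$ has character
\[
\Xi_{\eta,\gamma}(X)=X^\eta\;\ell_\fl(\eta')\prod_{i<j\text{ in }\R,\ \gamma_i\neq\gamma_j}(1-X_j/X_i)^{-\mathsf d_i}.
\]
\end{prop}

For even $N$, $\fz$ is a Takiff algebra, whose category $\mathcal O$ was treated by Chaffe \cite{Ch}.

Now let $\kk$ be any field and $q,u\in\kk^\times$. Put
\[
t=q^{-2},\qquad u_+=ut^{n-m},\qquad u_-=-u^{-1},\qquad (a;t)_k=(1-a)(1-at)\cdots(1-at^{k-1}).
\]
Let $\Ud_\kk$ be the modified divided power form of $U'$. Its modules are always graded by $\Z^\R$. A \emph{highest weight} is a tuple $\chi=(\nu;P_1,\dots,P_n)$ with $\nu\in\Z^\R$ and certain series $P_j\in1+z\kk[[z]]$, see Section~\ref{sec-verma}. If $q$ is not a root of unity, the linear coefficient of $P_j$ is arbitrary and determines $P_j$. At a root of unity this fails.

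\begin{thmintro}[Verma modules]\label{T1}
For every field $\kk$ and all $q,u\in\kk^\times$, the following hold:
\begin{enumerate}
\item Each highest weight $\chi$ has a Verma module $\mathbb M(\chi)$, with a PBW basis of weight vectors and character $X^\nu\prod_{i<j}(1-X_j/X_i)^{-\mathsf d_i}$.
\item $\mathbb M(\chi)$ is the universal module generated by a highest weight vector of weight $\chi$.
\item $\mathbb M(\chi)$ has a unique irreducible quotient $\mathbb L(\chi)$, and $\mathbb L(\chi)$ determines $\chi$.
\item If $\kk$ is algebraically closed, every finite dimensional irreducible module is some $\mathbb L(\chi)$.
\end{enumerate}
\end{thmintro}

A \emph{bipartition} $\bl$ is a pair of partitions $(\lambda_j^+)_{j\in\R}$ and $(\lambda^-_j)_{1\le j\le n}$. With $\lambda_0^-=0$, it defines a highest weight $\chi_\bl$ and a product of Schur polynomials:
\[
\nu(\bl)_j=\lambda_j^++\lambda_j^-,\qquad P_j^\bl(z)=(u_+z;t)_{\lambda_j^+}(u_-z;t)_{\lambda_j^-},\qquad
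\mathsf s_\bl=s_{\lambda^+}(X_j:j\in\R)\,s_{\lambda^-}(X_1,\dots,X_n).
\]
Suppose $t$ has finite order $e\ge2$. We call $\bl$ \emph{restricted} if no polynomial $P^\bl_{j-1}/P^\bl_j$, $2\le j\le n$, has a factor $1-az^e$ with $a\neq0$, and if moreover $\lambda_0^+-\lambda_1^+<e$ for odd $N$. This is modelled on the condition of \cite{CP} for quantum loop algebras. Put $c=q^{\binom e2}$, and mark with a star all objects attached to the parameters $q^*=1$ and $u^*=u^e/c$.

\begin{thmintro}[Tensor product theorem]\label{T2}
Let $\kk$ be algebraically closed of any characteristic, let $t$ have order $e\ge2$, and assume $q^{e^2}=1$. The following hold:
\begin{enumerate}
\item The tensor product of a $\Ud_\kk$-module and a $\dot U'^{*}_\kk$-module is a $\Ud_\kk$-module.
\item Every highest weight $\chi$ has the form $\nu=\nu(\bl)+e\eta$, $P_j(z)=P_j^\bl(z)P_j^*(cz^e)$, where $\bl$ is restricted and $\chi^*=(\eta;P_1^*,\dots,P_n^*)$ is a highest weight of $\dot U'^{*}_\kk$.
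\item For any such factorisation, $\mathbb L(\chi_\bl)$ is finite dimensional and $\mathbb L(\chi)\cong\mathbb L(\chi_\bl)\otimes\mathbb L^*(\chi^*)$.
\end{enumerate}
\end{thmintro}

The condition $q^{e^2}=1$ can be arranged by changing the sign of $q$, which does not affect characters (Lemma~\ref{sign}). The centraliser for $u^*$ is non-reductive exactly when $u_+^e=u_-^e$. For $u=1$ in characteristic zero this happens whenever $e$ is even. In the non-reductive case write $u_+=t^su_-$ with $0\le s<e$, and call $\bl$ \emph{cylindric} if
\[
0\le\lambda_j^--\lambda_j^+-s\le e\qquad(1\le j\le n).
\]
In \eqref{mdef} we define integers $\mathsf m(\bmu,\bl)$ as alternating sums of values of Kazhdan--Lusztig polynomials of the affine symmetric group $\widehat S_N$.

\begin{thmintro}[Characters]\label{T3}
Let $\kk$ be algebraically closed of characteristic zero, let $t$ have order $e\ge2$, and let $\chi$ be any highest weight.
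\begin{enumerate}
\item If $u_+^e\ne u_-^e$, then $\nu=\nu(\bl)+e\eta$ and $P_j=P_j^\bl\,(1-u_+^ez^e)^{\eta_j^+}(1-u_-^ez^e)^{\eta_j^-}$, with $\bl$ restricted, $\eta^+\in\kk^m$, $\eta^-\in\kk^n$ and $\eta=\eta^++\eta^-$. We have
\[
\ch\mathbb L(\chi)=\ch L_m(\lambda^+)\,\ch L_n(\lambda^-)\cdot X^{e\eta}\,\ell_{\gl_m}(\eta^+)(X^e)\,\ell_{\gl_n}(\eta^-)(X^e),
\]
where $L_k(\lambda)$ is the irreducible module of quantum $GL_k$, whose character is known \cite{VV}.
\item If $u_+^e=u_-^e$, then $\nu=\nu(\bl)+e\eta$ and
$P_j=P_j^\bl\,(1-u^ez^e)^{\eta_j}\exp\bigl(-\gamma_j\frac{u^ez^e}{1-u^ez^e}\bigr)$,
with $\bl$ restricted and cylindric, $\eta\in\Z^\R$ and $\gamma\in\kk^n$. We have
\[
\ch\mathbb L(\chi)=\Bigl(\sum_{\bmu}\mathsf m(\bmu,\bl)\,\mathsf s_\bmu\Bigr)\cdot\Xi_{\eta,\gamma}(X^e).
\]
\end{enumerate}
\end{thmintro}

Together with Proposition~\ref{classical} and Lemma~\ref{sign}, this covers every root of unity and every $u$. For example, in case (b) the module $\mathbb L(\chi)$ is finite dimensional if and only if the $\gamma_j$, $j\in\R$, all agree and $\eta_1\ge\dots\ge\eta_n$. The first factor in (b) is computed with a functor from Cherednik category $\mathcal O$ considered in \cite{MW}, and with the multiplicity theorem of \cite{RSVV,Lo}. Two questions are not treated here: the restricted characters in positive characteristic, and the characters when $q$ is not a root of unity.

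\subsection*{Disclosure of AI use}
This paper was written by an AI model.

\part{Highest weight theory over an arbitrary field}

\section{Preliminaries}

\subsection{Quantum symmetric pairs}
Let $\A=\Z[q^{\pm1},u^{\pm1}]$, with fraction field $\F$, and put $\xi=q^{-1}-q$. A \emph{unit} means a unit of $\A$. Let $U=U_q(\gl_N)$ over $\F$, with generators $E_i,F_i,D_a^{\pm1}$, with $K_i=D_iD_{i+1}^{-1}$, and with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Let $V$ be the natural module, with basis $v_1,\dots,v_N$. A \emph{tensor module} is a module $\det^k\otimes V^{\otimes d}$ with $k\in\Z$ and $d\ge0$. Its monomial tensors span an $\A$-lattice, which we use to specialise it. The algebra $U$ acts faithfully on $\bigoplus_dV^{\otimes d}$.

Put $\bar a=N+1-a$, $\tau i=N-i$, and
\[
B_i=F_i+\varsigma_iE_{\tau i}K_i^{-1}+\kappa_iK_i^{-1}.
\]
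Here $\varsigma_i=1$ and $\kappa_i=0$, with these exceptions: $\varsigma_n=q^{-1}$ and $\kappa_n=(u-u^{-1})/\xi$ for even $N$, and $\varsigma_n=u^{-1}$ and $\varsigma_{n+1}=qu$ for odd $N$. For $j\in\R$, \emph{row $j$} is the set $\{n+1-j,\,m+j\}$, and $\hat D_j$ is the product of the $D_a$ with $a$ in row $j$. Let $\mathsf H=\F[\hat D_j^{\pm1}]$. The algebra $U'$ is generated by $\mathsf H$ and the $B_i$. We have
\begin{equation}\label{cop}
\Delta(B_i)=1\otimes F_i+B_i\otimes K_i^{-1}+\varsigma_iK_{\tau i}K_i^{-1}\otimes E_{\tau i}K_i^{-1}.
\end{equation}
Let $U'_j\subset U'$ be the subalgebra defined in the same way by the rows $\le j$.

A \emph{weight} $\nu\in\Z^\R$ records the eigenvalues $q^{\nu_j}$ of the $\hat D_j$. A $\gl_N$-weight lies over the weight obtained by summing its entries in each row. We write $\nu\ge\nu'$ if $\nu-\nu'$ is a sum of elements $\delta_{j-1}-\delta_j$.

\subsection{The type B Hecke algebra}
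Define
\begin{equation}\label{hecke}
H(v_a\otimes v_b)=\begin{cases}v_b\otimes v_a&a<b,\\ q^{-1}v_a\otimes v_a&a=b,\\ v_b\otimes v_a+\xi\,v_a\otimes v_b&a>b,\end{cases}
\qquad
H_0v_a=\begin{cases}v_{\bar a}&a>\bar a,\\ uv_a&a=\bar a,\\ v_{\bar a}+(u-u^{-1})v_a&a<\bar a.\end{cases}
\end{equation}
On $V^{\otimes d}$, let $H_0$ act on the first factor and let $H_i$ be $H$ on the factors $i,i+1$. This is an action of the Hecke algebra $\mathcal H_d$ of type $B_d$ which commutes with $U'$, see \cite{BWW}. The weight space $\nu$ is generated by $v_\nu=v_m^{\otimes\nu_0}\otimes v_{m+1}^{\otimes\nu_1}\otimes\dots\otimes v_N^{\otimes\nu_n}$, with $\nu_0=0$ for even $N$. It is induced from the character $H_0\mapsto u$, $H_i\mapsto q^{-1}$ of the parabolic subalgebra for $W_\nu=W(B_{\nu_0})\times S_{\nu_1}\times\dots\times S_{\nu_n}$.

Put $J_k=H_{k-1}\cdots H_1H_0H_1\cdots H_{k-1}$. On a Specht module $S^\bl$ over $\F$, the $J_k$ act by the residues of the boxes. A box of content $r$ has residue $ut^r$ in $\lambda^+$ and $-u^{-1}t^r$ in $\lambda^-$.

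\subsection{A central series}
\begin{lem}\label{central}
There is a series $\sE(z)\in1+zU'[[z]]$ with central coefficients which acts on $V^{\otimes d}$ as $\prod_{k=1}^d(1-zJ_k)$. Moreover:
\begin{enumerate}
\item On $\det\otimes M$ it acts as $g(z)\sE(tz)$, where $g(z)$ is a product of factors $1-\rho z$ with residues $\rho$. In particular it preserves the lattice of every tensor module.
\item The component of lowest $\gl_N$-weight of its linear coefficient is $-qfD_1^{-1}D_N^{-1}$, where $f=[F_{N-1},[\dots,[F_2,F_1]_q\dots]_q]_q$.
\end{enumerate}
\end{lem}
\begin{proof}
The braidings $M\otimes V\to V\otimes M$ and $V\otimes M\to M\otimes V$ that extend $H$ are given by the usual $L$-operators $L,L'\in U\otimes\End V$. Here $L$ is lower triangular, $L'$ is upper triangular, $L_{aa}=L'_{aa}=D_a^{-1}$ and $L'_{1N}=\xi fD_N^{-1}$. The matrix $\mathcal K=L'H_0L$ acts on $V^{\otimes d}\otimes V$ as $J_{d+1}$, so it commutes with $\Delta(U')$. Also $\mathcal K_{NN}=0$ and $\mathcal K_{N1}=D_1^{-1}D_N^{-1}$.

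We claim that $\mathcal K$ has entries in $U'$. Take its image in $(U/U')\otimes\End V$, and give the $(a,b)$ entry degree $a-b$. By \eqref{cop}, the top degree component commutes with all $1\otimes F_i$. So it is either a scalar matrix or is supported in position $(N,1)$. Both are excluded by the two entries above. Hence the image is zero.

The next computation is standard, cf.\ \cite{IO}. Let $\tr$ be the partial trace over the last factor with weights $q^{2a-1}$. Then $\tr H_d=1$, and $\tr(H_dZH_d^{-1})=\tr Z$ for $Z\in\End V^{\otimes d}$. Put $\mathsf T=1+\xi\tr\bigl(z\mathcal K(1-z\mathcal K)^{-1}\bigr)\in U'[[z]]$, and let $\mathsf T_d$ be its action on $V^{\otimes d}$. With $A=(1-zJ_d)^{-1}$ and $A'=(1-zJ_{d+1})^{-1}$ we have
\[
A'H_d=H_dA+\xi(A'-1)A,\qquad (A'-1)H_d^{-1}=zA'H_dJ_d.
\]
The trace of the first identity is $\tr(A'H_d)=\mathsf T_dA$. Multiplying that identity by $H_d^{-1}$ before taking the trace gives $\mathsf T_d=\mathsf T_{d-1}+\xi^2zJ_dA^2\mathsf T_d$, that is,
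\[
\mathsf T_d=\mathsf T_{d-1}\frac{(1-zJ_d)^2}{(1-tzJ_d)(1-t^{-1}zJ_d)}.
\]
So the coefficients of $\log(\mathsf T/\mathsf T_0)$ act as fixed nonzero multiples of the power sums in the $J_k$. This produces $\sE(z)$, and centrality follows from faithfulness.

On $\det\otimes M\otimes V$ the matrix $\mathcal K$ acts as $t\mathcal K$. Since $\det\subset V^{\otimes N}$, this gives (a). The linear coefficient of $\sE$ is $-\xi^{-1}\tr\mathcal K$ plus a scalar, and the lowest term of $\tr\mathcal K$ is $qL'_{1N}L_{11}$. This gives (b).
\end{proof}

Let $\sE_j(z)$ be this series for $U'_j$. For odd $N$ the series $\sE_0$ is constructed in the same way from $\mathcal K=u\hat D_0^{-2}$, and for even $N$ we put $\sE_0=1$. The $\sE_j$ commute with each other and with $\mathsf H$, and they preserve the lattices of all tensor modules. We have
\begin{equation}\label{Ej}
\sE_j(z)v_\nu=\prod_{k\le\nu_0+\dots+\nu_j}(1-zJ_k)\,v_\nu.
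\end{equation}
For $1\le j\le n$ put $\sP_j(z)=\sum_r\sP_{j,r}z^r=\sE_j(t^{j-1}z)/\sE_{j-1}(t^{j-1}z)$.

\begin{lem}\label{tableaux}
The $U'$-module $W(\bl)=\Hom_{\mathcal H_d}(S^\bl,V^{\otimes d})$ has a weight basis indexed by the semistandard bitableaux of shape $\bl$ with entries in $\R$ and no $0$ in $\lambda^-$. On a basis vector, $\sE_j(z)$ acts by $\prod(1-\rho z)$, taken over the residues $\rho$ of the boxes with entries $\le j$. Thus $\ch W(\bl)=\mathsf s_\bl$, and $\sP_j(z)$ acts by $P_j^\bl(z)$ on the one dimensional top weight space.
\end{lem}
\begin{proof}
Apply Frobenius reciprocity to each weight space of $V^{\otimes d}$. Then use Pieri's rule and \eqref{Ej}.
\end{proof}

\section{Cartan subalgebras and the integral form}

\subsection{Symbols}
Filter $U'$ by the number of letters $B_i$. Then $\operatorname{gr}U'\cong U^-\mathsf H$ via $B_i\mapsto F_i$, see \cite[\S6]{Ko} and \cite{Wa}. An element of degree $l$ lowers the height of $\gl_N$-weights by at most $l$. Its \emph{symbol} is the component which lowers it by exactly $l$.

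Each root vector of $U^-$ has negative, zero or positive weight. This division is the one used in \cite{Wa}. Choose a linear form which is positive on positive weights, perturb it generically, and order the roots by its value divided by the height. This order is convex, so it comes from a reduced expression \cite{Pa}. The corresponding PBW basis of Lusztig's form $U_\A^-$ consists of products $yhx$. Here $y$, $h$ and $x$ are ordered monomials in the divided powers of the root vectors of negative, zero and positive weight. By convexity the monomials $x$ span a subalgebra. Therefore the span $I^-$ of the $yhx$ with $x\ne1$ is a left ideal. It contains all elements of positive weight. The root vectors of weight zero are $F_{[1]},\dots,F_{[n]}$, where $F_{[j]}$ takes $v_{n+1-j}$ to a multiple of $v_{m+j}$.

\subsection{The Cartan quotient}
For $k\in\Z$, let $\mathsf p(z)=1+\mathsf p_1z+\mathsf p_2z^2+\cdots\in\F[\mathsf p_1][[z]]$ be the solution of
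\begin{equation}\label{diff}
(1-u_+z)(1-u_-z)\,\mathsf p(tz)=(1-bz+u_+u_-t^kz^2)\,\mathsf p(z),\qquad b=u_++u_-+(1-t)\mathsf p_1.
\end{equation}
Comparing coefficients shows that $\mathsf p_r$ is a unit times $\mathsf p_1^r/[r]!$, plus lower powers of $\mathsf p_1$. Put $\Lambda_k=\bigoplus_r\A\mathsf p_r$.

Write $U'[\beta]$ for the part of weight $\beta$, and put $C=U'[0]/\sum_{\beta>0}U'[-\beta]U'[\beta]$.

\begin{lem}\label{cartan}
The following hold:
\begin{enumerate}
\item Modulo $I^-\mathsf H$, the symbol of $\sP_{j,1}$ is a unit times $F_{[j]}\hat D_j^{-1}$.
\item $C$ is the polynomial ring $\mathsf H[\sP_{1,1},\dots,\sP_{n,1}]$.
\item In $C$ the series $\sP_j(z)$ satisfies \eqref{diff}, with $t^k$ replaced by $\hat D_j^{-2}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{central}(b), the symbol is a unit times $f\hat D_j^{-1}$, where $f$ is an iterated $q$-commutator of the same $\gl_N$-weight as $F_{[j]}$. Hence $f$ is congruent to a multiple of $F_{[j]}$. The vector $v_{n+1-j}\wedge\dots\wedge v_{m+j-1}$ has maximal weight in its exterior power, so $I^-$ kills it. Both $f$ and $F_{[j]}$ send it to a unit times $v_{n+2-j}\wedge\dots\wedge v_{m+j}$. This proves (a).

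By (a) and induction on the degree, $\mathsf H$ and the commuting elements $\sP_{j,1}$ generate $C$. On the top of $W(\bl)$, the element $\hat D_j$ acts by $q^{\lambda_j^++\lambda_j^-}$, and $\sP_j$ solves \eqref{diff} with $b=u_+t^{\lambda_j^+}+u_-t^{\lambda_j^-}$. These points are Zariski dense in the spectrum of the polynomial ring. This gives (b) and (c).
\end{proof}

\subsection{The divided power form}
Let $\Ud=\bigoplus_\nu U'1_\nu$ be the modified form, in which $\hat D_j1_\nu=q^{\nu_j}1_\nu$. Let $\Ud_\A$ consist of the elements which preserve the lattices of all tensor modules, and put $\Ud_\kk=\kk\otimes_\A\Ud_\A$. For $u=1$ this is the form of \cite{BW}. Define
\[
G_i^{(a)}=B_i^{(a)}=B_i^a/[a]!\quad(2i\ne N),\qquad G_n^{(a)}=\sP_{1,a}\quad(2n=N),\qquad G_i=G_i^{(1)}.
\]

We use the following fact from \cite[\S5]{BLM}. The algebra $U_\A^-$ has a basis $\{f_A\}$ indexed by the strictly lower triangular matrices $A$ over $\Z_{\ge0}$. For each $\gl_N$-weight $\lambda$ of $V^{\otimes d}$, those $f_A$ whose column sums are bounded by the entries of $\lambda$ act on that weight space by operators which are linearly independent over every field.

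\begin{prop}\label{integral}
The following hold:
\begin{enumerate}
\item Taking symbols gives $\operatorname{gr}(\Ud_\A1_\nu)\cong U_\A^-$.
\item The elements $G_i^{(a)}1_\nu$ generate $\Ud_\A$.
\item $\Ud_\kk$ acts faithfully on the direct sum of the tensor modules over $\kk$.
\end{enumerate}
\end{prop}
\begin{proof}
Take a $\gl_N$-weight over $\nu$ in $\det^{-k}\otimes V^{\otimes d}$, with $k$ large. The quoted fact shows that the symbol of an element of $\Ud_\A1_\nu$ lies in $U_\A^-$.

Next, $G_i^{(a)}1_\nu$ is integral, and its symbol is a unit times $F_i^{(a)}$. For $2i\ne N$ this follows from the $q$-binomial theorem, since the two summands of $B_i$ commute up to $q^2$. For $2i=N$ it follows from Lemmas~\ref{central} and~\ref{cartan} applied to $U_1'$, which is its own Cartan quotient. The $F_i^{(a)}$ generate $U_\A^-$, so (a) and (b) hold. Part (c) follows by applying the quoted fact to the symbol of a nonzero element.
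\end{proof}

\section{Verma modules}\label{sec-verma}

\subsection{The PBW theorem}
For each PBW monomial $f$ and each weight $\nu$, choose a homogeneous lift $\tilde f1_\nu\in\Ud_\A$. The products $\tilde y\tilde h\tilde x1_\nu$ form a basis of $\Ud_\A1_\nu$. Put
\[
I_\nu=\sum_{\nu'>\nu}\Ud_\A1_{\nu'}\Ud_\A1_\nu,\qquad C_\nu=1_\nu\Ud_\A1_\nu/1_\nu I_\nu.
\]

\begin{prop}\label{pbw}
The following hold:
\begin{enumerate}
\item $I_\nu$ is spanned by the basis elements with $x\neq1$. Hence $\Ud_\A1_\nu/I_\nu$ is a free right $C_\nu$-module with basis $\{\tilde y\}$.
\item Each $\Lambda_k$ is a ring, and $C_\nu\cong\Lambda_{\nu_1}\otimes\dots\otimes\Lambda_{\nu_n}$, with $\sP_j(z)$ corresponding to $\mathsf p(z)$ in the $j$-th factor.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $b$ have positive weight. We show by induction on $\deg a+\deg b$ that $ab$ is a combination of basis elements with $x\ne1$. Only such elements occur in $b$, so we may assume $b=\tilde x$ with $x\neq1$, and then $a=\tilde y'\tilde h'\tilde x'$. The monomials $x$ span a subalgebra. So $\tilde x'\tilde x$ is a combination of lifts $\tilde x''$ plus an element $b'$ of positive weight and smaller degree. The induction hypothesis applies to $\tilde y'\tilde h'b'$.

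(b) By (a), $C_\nu$ is free with basis $\{\tilde h\}$. By Lemma~\ref{cartan}, $\F\otimes C_\nu=\F[\sP_{1,1},\dots,\sP_{n,1}]$. The same lemma shows that $\prod_j\sP_{j,r_j}$ is a unit times the lift of $\prod_jF_{[j]}^{(r_j)}$, plus terms of lower degree. These products lie in $C_\nu$, so they form a basis.
\end{proof}

A \emph{highest weight} is a weight $\nu$ together with an $\A$-algebra homomorphism $\chi\colon C_\nu\to\kk$. We record it as $(\nu;P_1,\dots,P_n)$, where $P_j=\chi(\sP_j(z))$. A \emph{highest weight vector} of weight $\chi$ is a vector of weight $\nu$ which is killed by $I_\nu$ and on which $C_\nu$ acts by $\chi$. Define
\[
\mathbb M(\chi)=(\Ud_\A1_\nu/I_\nu)\otimes_{C_\nu}\kk.
\]

\begin{proof}[Proof of Theorem~\ref{T1}]
The $\tilde y$ form a basis of $\mathbb M(\chi)$. For $i<j$ there are $\mathsf d_i$ root vectors of weight $\delta_j-\delta_i$. This gives (a), and (b) holds by construction. The top weight space is a line which generates the module, and this gives (c). For (d), choose a maximal weight $\nu$. The commutative algebra $C_\nu$ acts on its weight space and has an eigenvector there.
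\end{proof}

\begin{remark}
For $\kk=\mathbb C(q)$ and $u=1$, parts (a) and (b) identify our Verma modules with those of \cite{Wa}. For odd $N$ that paper uses the generator $\hat D_0^2$. An odd power of $q$ as its eigenvalue corresponds, after rescaling it, to $u=q^{-1}$.
\end{remark}

By Lemma~\ref{tableaux}, $\chi_\bl$ is a highest weight over every field. If $x\in\Ud_\A$ kills $W(\bl)$, then $\chi_\bl$ vanishes on $1_{\nu(\bl)}\Ud_\A\,x\,\Ud_\A1_{\nu(\bl)}$, so $x$ kills $\mathbb L(\chi_\bl)$. Consequently:
\begin{equation}\label{spec}
\begin{gathered}
\text{the weights of $\mathbb L(\chi_\bl)$, and the eigenvalues of $\sP_j(z)$ on its weight spaces,}\\
\text{are specialisations of those of $W(\bl)$.}
\end{gathered}
\end{equation}
In particular $\mathbb L(\chi_\bl)$ is finite dimensional.

Transposition of matrices on the tensor modules is the anti-involution $E_i\mapsto q^{-1}F_iK_i$, $F_i\mapsto qK_i^{-1}E_i$, $D_a\mapsto D_a$. It sends $B_i1_\nu$ to a unit times $1_\nu B_{\tau i}$. It fixes each $\sE_j$, because $H$ and $H_0$ are symmetric matrices. So it acts on $\Ud_\kk$ and fixes $C_\nu$ pointwise. Hence $\mathbb L(\chi)$ has a nondegenerate contravariant form.

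\subsection{Schur algebras}
Let $S(N,d)=\End_{\mathcal H_d}(V^{\otimes d})$. Over any ring it has a basis indexed by the $W(B_d)$-orbits on pairs of monomial tensors. So its rank is the number of monomials of degree $d$ in $m^2+n^2$ variables.

\begin{lem}\label{schur}
The map $\Ud_\A\to S_\A(N,d)$ is onto. If $\sum\nu_j=d$ and all $\nu_j\ge l$, it identifies the elements of degree $\le l$ in $\Ud_\A1_\nu$ with the elements of $S_\A(N,d)1_\nu$ that lower heights by at most $l$.
\end{lem}
\begin{proof}
Call $(A,\nu)$ good if each $\nu_j$ is at least the sum of the entries of $A$ in the columns whose index lies in row $j$. For a good pair, some $\gl_N$-weight over $\nu$ bounds the column sums of $A$. So the lifts $\tilde f_A1_\nu$ of the good pairs with $\sum\nu_j=d$ have symbols which are linearly independent on $V^{\otimes d}$ over every field. Good pairs are counted by the monomials of degree $d$ in $\binom N2+m=m^2+n^2$ variables. Hence these lifts form a basis of $S_\A(N,d)$, and this basis is compatible with the height filtration. If all $\nu_j\geq l$, every $A$ of degree $\le l$ is good.
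\end{proof}

\begin{lem}\label{sign}
The character of $\mathbb L(\nu;P_1,\dots,P_n)$ does not change when $q$ is replaced by $-q$.
\end{lem}
\begin{proof}
The dimension of the weight space $\nu-\beta$ is the rank of the pairing $(a,b)\mapsto\chi(ab)$ between elements of weights $\beta$ and $-\beta$. By Proposition~\ref{pbw} and transposition, we may bound the degrees of $a$ and $b$ in terms of $\beta$. Twisting by $\det$ changes $\chi$ in a way that depends only on $t$ and $u$, by Lemma~\ref{central}(a). So we may assume that all $\nu_j$ are large. By Lemma~\ref{schur}, the pairing is then computed inside $S_\A(N,d)$, from the height filtration, the weight idempotents and the $\sE_j(z)$.

Consider the map on $V_\A^{\otimes d}$ which is semilinear for $q\mapsto-q$ and multiplies $v_{a_1}\otimes\dots\otimes v_{a_d}$ by
\[
(-1)^{\#\{k<l\,:\,a_k>a_l\}+\#\{k<l\,:\,\bar a_k>a_l\}}.
\]
It commutes with $H_0$ and anticommutes with the other $H_i$. So it induces a semilinear automorphism of $S_\A(N,d)$. This automorphism preserves the filtration and the idempotents, and by \eqref{Ej} it fixes the $\sE_j(z)$.
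\end{proof}

\part{Roots of unity}

In this part $\kk$ is algebraically closed, $t$ has order $e\ge2$, and $q^{e^2}=1$. Put $\zeta=q^e$, so that $\zeta=\pm1$ and $\zeta^e=1$. Note that $c^2=(-1)^{e-1}$, $cu^*=u_+^e$ and $-c/u^*=u_-^e$.

\section{Tensor products with classical modules}

\begin{prop}\label{frob}
Let $M$ be a $\Ud_\kk$-module and $Y$ a $\dot U'^{*}_\kk$-module. Then $M\otimes Y$ is a $\Ud_\kk$-module in which $1_\nu M\otimes1_\eta Y$ has weight $\nu+e\eta$, and on this subspace
\begin{align}
B_i^{(a)}&\ \text{ acts as }\ \sum_r\pm B_i^{(a-er)}\otimes B_i^{*(r)}\qquad(2i\ne N),\label{frobB}\\
\sP_j(z)&\ \text{ acts as }\ \sP_j(z)\otimes\sP_j^*(cz^e).\label{frobP}
\end{align}
The signs depend only on $i,a,r,\nu,\eta$, and for $r=0$ they do not depend on $\nu$.
\end{prop}
\begin{proof}
By Proposition~\ref{integral}(b),(c), it is enough to realise these formulas when $M$ and $Y$ are tensor modules.

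Let $\Gamma\subset V^{\otimes e}$ be the common kernel of $H_i-q^{-1}$, $1\le i<e$, and let $\Sigma$ be the quotient of $V^{\otimes e}$ by the sum of their images. The image $V^{[e]}$ of $\Gamma\to\Sigma$ has basis $v_1^{\otimes e},\dots,v_N^{\otimes e}$, because the other $t$-multinomial coefficients of $e$ vanish. We identify it with the classical natural module. For $Y=\det^k\otimes V^{\otimes l}$, put $Y^{[e]}=\det^{ek}\otimes(V^{[e]})^{\otimes l}$. This is Lusztig's Frobenius twist \cite[Ch.~35]{Lu}. On it $E_i^{(a)}$ and $F_i^{(a)}$ vanish unless $a=er$, and then they act as the classical $\mathsf e_i^{(r)}$ and $\mathsf f_i^{(r)}$.

Let $\mu$ denote the $\gl_N$-weight of a vector in $Y$, lying over $\eta$. Put $\nu_j'=\nu_j$ and $\mu'_j=\mu_{m+j}$ for $j\ge1$, and $\nu'_0=\mu'_0=0$. We conjugate the action on $M\otimes Y^{[e]}$ by the diagonal operator $\vartheta=\zeta^{\sum_j\nu'_j\mu'_j}$.

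\emph{Step 1: formula \eqref{frobB}.} Let $j,j'$ be the rows of $i$ and $i+1$. Put $\varepsilon=1$ if $\tau i=i\pm1$, and $\varepsilon=0$ otherwise. Each summand of \eqref{cop} commutes up to $q^2$ with the earlier ones. So $\Delta(B_i^{(a)})$ is a sum of products of their divided powers. Only products with exponents $(er_1,a',er_2)$ survive on $M\otimes Y^{[e]}$. With $r=r_1+r_2$, such a product equals
\[
\zeta^{\,a'(r+\mu_i+\mu_{i+1}+\varepsilon r_2)+r_2(\nu'_j+\nu'_{j'})}\;B_i^{(a')}\otimes\mathsf f_i^{(r_1)}\,(\varsigma_i^ec^{\varepsilon})^{r_2}\,\mathsf e_{\tau i}^{(r_2)}.
\]
One checks that $\varsigma_i^ec^\varepsilon=\varsigma_i^*$. Conjugation by $\vartheta$ adds $a'(\mu'_j+\mu'_{j'})+r'(\nu'_j+\nu'_{j'})+\varepsilon a'r'$ to the exponent, where $r'=r_2$ for $i<\tau i$ and $r'=r_1$ for $i>\tau i$. Modulo $2$, the total exponent is
\[
a'(r+\eta_j+\eta_{j'})\quad(i<\tau i),\qquad\quad a'(r+\varepsilon r+\varepsilon\eta_0)+r(\nu'_j+\nu'_{j'})\quad(i>\tau i).
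\]
Summing over $r_1+r_2=r$ gives \eqref{frobB}, with signs as stated.

\emph{Step 2: formula \eqref{frobP}.} It suffices to show that $\sE(z)$ acts as $\sE(z)\otimes\sE^*(cz^e)$. Indeed each $\sE_j$ is the series $\sE$ for a smaller $N$, and for $N=1$ the claim is $(uz;t)_e=1-u^ez^e$.

On $M\otimes V^{\otimes e}$ the series acts as $\sE(z)|_M\prod_{k=1}^e(1-zJ_k')$, where $J_1'=\mathcal K$ and $J'_{k+1}=H_kJ_k'H_k$. Write $J'_I=\prod_{k\in I}J'_k$. If $i\in I$ and $i+1\notin I$, then $J'_{s_iI}=H_iJ'_IH_i$. So $J'_{s_iI}=tJ'_I$ as maps $M\otimes\Gamma\to M\otimes\Sigma$. Hence the $k$-th elementary symmetric polynomial in the $J'$ induces $\binom ek_tJ_1'\cdots J'_k$, which is zero for $0<k<e$.

The remaining term $J_1'\cdots J_e'$ is the composite of a braiding, the operator $\mathsf k$ induced on $V^{[e]}$ by $J_1\cdots J_e\in\mathcal H_e$, and another braiding. All $E_i$ and $F_i$ vanish on $V^{[e]}$. So each braiding is the flip times $\zeta^{(\lambda,\mu)}$, where $\lambda$ is the $\gl_N$-weight in $M$. Together they multiply the off-diagonal entries of $\mathsf k$ in the block of row $j$ by $\zeta^{\nu_j}$. Conjugation by $\vartheta$ cancels this sign. So $\sE(z)$ acts on $M\otimes V^{[e]}$ as $\sE(z)\otimes(1+(-z)^e\mathsf k)$.

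We claim that $\mathsf k=c^{-1}H_0^*$. The element $J_1\cdots J_e$ is the standard basis element of the longest element of $W(B_e)$, so it sends $v_N^{\otimes e}$ to $c^{-1}v_1^{\otimes e}$. Thus $\mathsf k-c^{-1}H_0^*$ kills $v_N$. For odd $N$ it commutes with all $B_i^*$ by Step~1, and these generate the natural module from $v_N$. This proves the claim for odd $N$. The case of even $N$ is obtained from that of $N+1$ by omitting the middle basis vector.

Now $1+(-z)^e\mathsf k=1-cz^eH_0^*$. At $q=1$, $J_k$ is $H_0^*$ acting on the $k$-th factor. Adding one factor at a time, and using $\zeta^e=1$, we get the assertion for $Y=V^{\otimes l}$, and hence for $Y=\det$. Since $t^e=1$, twisting by $\det^e$ multiplies $\sE(z)$ by a scalar series. So the assertion also holds for negative powers of $\det$.
\end{proof}

\section{Restricted modules}

Let $\fu\subset\Ud_\kk$ be the subalgebra generated by the $1_\nu$ and the $G_i1_\nu$. It is stable under transposition. The next two statements follow the pattern of the classical argument of Curtis and Lusztig.

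\begin{lem}\label{normal}
We have $G_i^{(a)}\fu\subset\sum_{a'\le a}\fu\,G_i^{(a')}$.
\end{lem}
\begin{proof}
It suffices to treat $G_i^{(a)}G_k1_\nu$ with $k\ne i$. Let $\mathcal N$ be the set of elements of $\Ud_\A1_\nu$ all of whose $\gl_N$-weight components are at least $-a\alpha_i-\alpha_k$ in the root order. It contains $G_i^{(a)}G_k1_\nu$. By the PBW theorem in rank two, the symbol of an element of $\mathcal N$ is an $\A$-combination of $F_i^{(a')}$ and $F_kF_i^{(a')}$ with $a'\le a$, and of $F_iF_kF_i^{(a')}$ with $a'<a$. The corresponding words in the $G$'s lie in $\mathcal N$. By induction on the degree they span $\mathcal N$.
\end{proof}

\begin{prop}\label{restricted}
If $\bl$ is restricted, then $L=\mathbb L(\chi_\bl)$ is irreducible over $\fu$.
\end{prop}
\begin{proof}
Let $v$ be the highest weight vector, and put $\nu=\nu(\bl)$ and $P_j=P_j^\bl$. We show that $G_i^{(a)}v\in\fu v$ for all $i$ and $a$. Then $L=\fu v$ by Lemma~\ref{normal}, and the contravariant form shows that every nonzero $\fu$-submodule contains $v$.

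The claim is clear if $a<e$ or if $G_i$ has weight $\ge0$. So let $G=G_i$ have weight $-\alpha$, where $\alpha=\delta_{j-1}-\delta_j$. A tableau of weight $\nu-a\alpha$ arises from the top one by raising $a^\pm$ entries at the end of the row $\lambda^\pm_{j-1}$. Here $a^++a^-=a$ and $a^\pm\le\lambda^\pm_{j-1}-\lambda_j^\pm<e$, except that $a^-=0$ for $j=1$. By \eqref{spec}, $G^{(a)}v=0$ if $a\ge2e$, and also if $a\geq e$ and $j=1$. For $e\le a<2e$, $G^{(a)}$ is a multiple of $G^{(a-e)}G^{(e)}$. So it remains to treat $a=e$ and $j\ge2$.

By \eqref{spec}, each eigenvalue of $\sP_{j-1}(z)$ on $1_{\nu-e\alpha}L$ is $P_{j-1}/D$, where $D$ is a divisor of degree $e$ of $P_{j-1}/P_j$. Since $\bl$ is restricted, $D$ is not a polynomial in $z^e$. Therefore
\begin{equation}\label{noeig}
\text{no eigenvalue of $\sP_{j-1}(z)$ on $1_{\nu-e\alpha}L$ is $P_{j-1}(z)$ times a series in $z^e$.}
\end{equation}

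Let $\mathbb M=\mathbb M(\chi_\bl)$, whose generator we also call $v$. Let $\mathbb M^*$ be the classical Verma module with trivial highest weight and generator $v^*$. Compose the homomorphism $\mathbb M\to\mathbb M\otimes\mathbb M^*$, $v\mapsto v\otimes v^*$, with the projection onto $v\otimes\mathbb M^*$. This gives a map
\[
\rho\colon1_{\nu-e\alpha}\mathbb M\longrightarrow1_{-\alpha}\mathbb M^*
\]
from a space of dimension $e+1$ to a space of dimension $2$. It intertwines $\sP_{j-1}(z)$ with $P_{j-1}(z)\sP^*_{j-1}(cz^e)$.

The image of $\rho$ contains $G^*v^*$, and hence also $[\sP^*_{j-1,1},G^*]v^*$. The elements $G^*$ and $[\sP^*_{j-1,1},G^*]$ act as matrices in $\gl_N$, and up to sign their symbols are the two root vectors of weight $-\alpha$. So $\rho$ is onto.

The kernel of $\rho$ contains $1_{\nu-e\alpha}\fu v$. In type A, root vectors are iterated $q$-commutators of the $F_k$. So the $e-1$ PBW monomials of weight $-e\alpha$ with both exponents less than $e$ have lifts in $\fu$. Hence $\ker\rho=1_{\nu-e\alpha}\fu v$.

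It follows that $1_{\nu-e\alpha}(L/\fu v)$ is a quotient of $1_{-\alpha}\mathbb M^*$, on which $\sP_{j-1}(z)$ acts as $P_{j-1}(z)$ times a series in $z^e$. By \eqref{noeig} it is zero.
\end{proof}

\begin{lem}\label{factor}
Every highest weight has a factorisation as in Theorem~\ref{T2}(b). If $u_+^e=u_-^e$, then $\bl$ can be chosen cylindric.
\end{lem}
\begin{proof}
Write the quadratic polynomial on the right of \eqref{diff}, for the series $P_j$, as $(1-\rho_jz)(1-\rho_j'z)$. Multiplying the equations for $z,tz,\dots,t^{e-1}z$ gives $\{\rho_j^e,\rho_j'^e\}=\{u_+^e,u_-^e\}$. So there are integers $\lambda_j^\pm$ with
\begin{equation}\label{roots}
\{\rho_j,\rho_j'\}=\{u_+t^{\lambda_j^+},u_-t^{\lambda_j^-}\}.
\end{equation}
For any such choice, $\lambda_j^++\lambda_j^-\equiv\nu_j\pmod e$.

We choose these integers from $j=n$ down to $j=1$, starting with $\lambda_n^\pm\ge0$. If $u_+^e\ne u_-^e$, take $0\le\lambda^\pm_{j-1}-\lambda_j^\pm<e$.

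Otherwise, for a given row, list with multiplicity the integers $w$ for which $u_-t^w$ is one of the two roots. This is a weakly increasing sequence with $w_{l+2}=w_l+e$. Each pair $(w_l,w_{l+1})$ is a cylindric choice for $(\lambda^++s,\lambda^-)$ in that row. Suppose that $(a,b)$ was chosen in row $j$. In row $j-1$ take the least $l$ with $w_l\ge a$ and $w_{l+1}\ge b$. Then $P^\bl_{j-1}/P^\bl_j$ is the product of the $1-u_-t^wz$ over the two intervals $[a,w_l)$ and $[b,w_{l+1})$. If $w_{l-1}<a$, both intervals miss the class of $w_{l-1}$ modulo $e$. If not, then $w_l<b$, and both miss the class of $w_l$.

For odd $N$, finally choose $\lambda_0^+\equiv\nu_0$ with $0\le\lambda_0^+-\lambda_1^+<e$. In all cases $\bl$ is restricted, and $\nu=\nu(\bl)+e\eta$ for some $\eta$.

Apply Proposition~\ref{frob} to $\mathbb L(\chi_\bl)$ and $\kk\otimes(\Ud_\A1_\eta/I_\eta)$, the latter at the classical parameters. On the top weight space we obtain homomorphisms
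\[
\kk\otimes\Lambda_{\nu_j}\longrightarrow\kk\otimes\Lambda^*_{\eta_j},\qquad\mathsf p(z)\mapsto P_j^\bl(z)\,\mathsf p^*(cz^e).
\]
By \eqref{roots}, $P_j$ and $P_j^\bl$ have the same linear coefficient $p$. So both this homomorphism and $\chi$ factor through the quotient by $\mathsf p_1-p$. The products $\mathsf p_1^a\mathsf p_{er}$ with $0\le a<e$ form a basis of $\kk\otimes\Lambda_{\nu_j}$, by their leading terms. So the $\mathsf p_{er}$ span that quotient. They map to $c^r\mathsf p_r^*$ plus lower terms. Hence the quotient is isomorphic to $\kk\otimes\Lambda^*_{\eta_j}$, and $\chi$ defines the required $P_j^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Parts (a) and (b) are Proposition~\ref{frob} and Lemma~\ref{factor}. Put $L=\mathbb L(\chi_\bl)$ and $Y=\mathbb L^*(\chi^*)$. The module $L\otimes Y$ has a highest weight vector of weight $\chi$, so we must show that it is irreducible.

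On $L\otimes1_{\eta'}Y$, the generators of $\fu$ act on the first factor only, up to signs depending on $\eta'$. By Proposition~\ref{restricted}, this space is a sum of copies of one irreducible $\fu$-module, whose top weight space is a line of weight $\nu(\bl)+e\eta'$. These modules are not isomorphic for different $\eta'$. Hence every submodule of $L\otimes Y$ is $L\otimes Y'$ for a graded subspace $Y'\subset Y$.

Let $v\in L$ be the highest weight vector. Apply $B_i^{(er)}$ and $\sP_1(z)$ to $v\otimes Y'$, and project onto $v\otimes Y$. By \eqref{frobB} and \eqref{frobP}, $Y'$ is stable under all $G_i^{*(r)}$. So $Y'=0$ or $Y'=Y$.
\end{proof}

\part{Characters}

In this part $\kk$ is algebraically closed of characteristic zero.

\section{The classical factor}\label{sec-classical}

Let $q=1$. The projections $\pi_j$ onto the rows span a torus $\mathfrak t\subset\fz$. The $G_i$ act as elements of $\fz$, and they generate $\Ud_\kk$ together with the $1_\nu$. Their lowest components generate the strictly lower triangular matrices. So with $\mathfrak t$ they generate a Lie algebra of dimension at least $\binom N2+m=\dim\fz$. Thus $\mathbb L(\chi)$ is an irreducible highest weight module of $\fz$.

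By \eqref{Ej}, $\log\sP_j(z)$ acts as the element $\pi_j\log(1-zH_0)$ of $\fz[[z]]$. For $u^2\ne-1$, the highest weight $(\eta^+,\eta^-)$ of $\gl_m\times\gl_n$ therefore corresponds to
\begin{equation}\label{cl1}
P_j=(1-uz)^{\eta_j^+}(1+u^{-1}z)^{\eta_j^-}.
\end{equation}
For $u^2=-1$, the highest weight $(\eta,\gamma)$ corresponds to
\begin{equation}\label{cl2}
P_j=(1-uz)^{\eta_j}\exp\Bigl(-\gamma_j\frac{uz}{1-uz}\Bigr).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{classical}]
The algebra $\fz$ has a basis $x_{ij}$ and $\epsilon_{ij}=\epsilon x_{ij}$, for $1\le i,j\le n$, where the $x_{ij}$ span $\gl_n$. For odd $N$ there are in addition $\pi_0$ and elements $p_j$, $p_j'$ of weights $\pm(\delta_0-\delta_j)$, with $[p_i',p_j]=\epsilon_{ij}$. View $\gamma$ as the linear form with $\gamma(\epsilon_{jj})=\gamma_j$ that vanishes on the other basis vectors. We add $\pi_0$ to $\fl$ if $N$ is odd.

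Choosing a total order on the values of the $\gamma_j$, $j\in\R$, gives a parabolic decomposition $\fz=\fn^-\oplus\fz_\gamma\oplus\fn$. Here $\fz_\gamma$ is the sum of the spaces of weight $\delta_i-\delta_j$ with $\gamma_i=\gamma_j$. The form $\gamma$ is a character of $\fz_\gamma$, and $\gamma([\,,\,])$ is a perfect pairing between $\fn$ and $\fn^-$. For $\sigma\in\kk^\times$, let $Y_\sigma$ be the irreducible $\fl$-module of highest weight $\eta''$, inflated to $\fz_\gamma$ and twisted by $\sigma^2\gamma$.

Coinduction from $\fn^-\oplus\fz_\gamma$ realises $\fz$ by differential operators with polynomial coefficients on $\fn$. An element $y$ acts as a vector field plus the $\fz_\gamma$-component of $\exp(\operatorname{ad}w)y$, where $w\in\fn$ is the variable. For $y\in\fz_\gamma$ the vector field is linear. For $y\in\fn$ its value at $0$ is $\partial_y$, and for $y\in\fn^-$ it vanishes at $0$. So $\mathcal F\otimes Y_\sigma$ is a $\fz$-module for every module $\mathcal F$ over the Weyl algebra of $\fn$.

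Let $\mathcal F$ be the Fock module whose vacuum is killed by all coordinates and derivatives of positive weight. Then $\mathcal F\otimes Y_\sigma$ has a one dimensional top weight space. Its weight is $\eta''$ plus the sum of the negative weights of $\fn$, and we choose $\eta''$ so that this equals $\eta$. The sum of all weights of $\fn$ is a character of $\fl$. It follows that $\eta''-\eta'$ is a character of $\fl$, and so $\ch(\mathcal F\otimes Y_\sigma)=\Xi_{\eta,\gamma}$. The vector field of $\epsilon_{jj}$ is a sum of terms $w_a\partial_b$ with $a\ne b$ of equal weight, so it kills the vacuum. Hence the top vector has highest weight $(\eta,\sigma^2\gamma)$.

Now rescale the coordinates by $\sigma^{-1}$. For $y\in\fn\oplus\fn^-$, the operator $\sigma^{-1}y$ becomes a polynomial in $\sigma^{-1}$. Its constant term is $\partial_y$ for $y\in\fn$ and $\gamma([w,y])$ for $y\in\fn^-$. The action of $\fl$ does not depend on $\sigma$. These limit operators generate the Weyl algebra and the action of $\fl$ on the second factor, so they act irreducibly. Fix a weight. The pairing from the top to this weight space and back is nondegenerate on that space at $\sigma^{-1}=0$, and hence for some $\sigma\in\kk^\times$. For this $\sigma$, the irreducible module of highest weight $(\eta,\sigma^2\gamma)$ has the asserted weight multiplicity. Its character does not depend on $\sigma$, because scaling $p_j,p_j'$ by $\sigma$ and $\epsilon_{ij}$ by $\sigma^2$ is an automorphism of $\fz$.
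\end{proof}

\section{The restricted factor}

Let $t$ have order $e\geq2$, and let $\bl$ be a bipartition of $d$.

\begin{prop}\label{nonres}
If $u_+^e\ne u_-^e$, then $\ch\mathbb L(\chi_\bl)=\ch L_m(\lambda^+)\,\ch L_n(\lambda^-)$.
\end{prop}
\begin{proof}
By \cite[Theorem~A and \S2]{MW}, $S(N,d)$ is an idempotent truncation of the cyclotomic $q$-Schur algebra. The truncation of the Weyl module for $\bl$ is a specialisation of $W(\bl)$. By \cite[\S5]{DM}, under our hypothesis the decomposition numbers of the cyclotomic $q$-Schur algebra are products of those of two ordinary $q$-Schur algebras. So the truncation of the head of this Weyl module has the stated character. It contains the top weight space, and it is irreducible over $\Ud_\kk$ by Lemma~\ref{schur}.
\end{proof}

Now let $u_+=t^su_-$ with $0\le s<e$. A \emph{move} on $b\in\mathbb R^r$ replaces two entries $(b_p,b_{p'})$ by $(b_{p'}+ke,\,b_p-ke)$. It is allowed if $b_p-b_{p'}>ke$ and $k\ge0$, with $k\ge1$ when $p>p'$. These reflections generate the affine symmetric group $\widehat S_r$, with fundamental alcove $b_1\le\dots\le b_r\le b_1+e$. On the orbit of an interior point of this alcove, moves are the downward edges of the Bruhat graph. For $b\in\Z^r$, let $w_b$ be the shortest element such that $w_b^{-1}b$ lies in the alcove. Put
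\begin{equation}\label{mdef}
\mathsf m(a,b)=\sum_{y\le w_b,\ yw_b^{-1}b=a}(-1)^{\ell(w_b)-\ell(y)}P_{y,w_b}(1),\qquad \mathsf m(\bmu,\bl)=\mathsf m\bigl(a(\bmu),a(\bl)\bigr),
\end{equation}
where $P_{y,w}$ is the Kazhdan--Lusztig polynomial and
\[
a(\bmu)=\bigl((\mu_j^++s-j)_{j\in\R},\ (\mu_j^--j)_{1\le j\le n}\bigr)\in\Z^N.
\]
We have $\mathsf m(b,b)=1$, and $\mathsf m(a,b)=0$ unless $a$ arises from $b$ by moves.

\begin{prop}\label{res}
If $\bl$ is cylindric, then $\ch\mathbb L(\chi_\bl)=\sum_\bmu\mathsf m(\bmu,\bl)\,\mathsf s_\bmu$.
\end{prop}
\begin{proof}
All data are algebraic over $\mathbb Q$. So we may take $\kk=\mathbb C$ and replace $t$ by any Galois conjugate. In this proof $\bmu$ runs over all pairs of partitions of total size $d$, and $\mathsf s_\bmu=0$ if $\bmu$ has too many rows. Fix $l\gg d$. Let $\tilde a(\bmu)$ be defined like $a(\bmu)$, but with $m+s+l$ rows in $\mu^+$ and $n+l$ rows in $\mu^-$. The ratio of the two eigenvalues of $H_0$ is $t^{(m+s+l)-(n+l)}$.

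We use the following results.
\begin{itemize}
\item There is a rational Cherednik algebra of $W=W(B_d)$ whose Hecke algebra is $\mathcal H_d$, and whose category $\mathcal O$ is equivalent to a truncated affine parabolic category $\mathcal O$ at shifted level $-e$ \cite[Theorem~6.9]{RSVV}, \cite{Lo}. The standard object $\Delta(\bmu)$, whose image under the KZ functor is a specialisation of $S^\bmu$, corresponds to the parabolic Verma module of shifted highest weight $\tilde a(\bmu)$. By the character formula of \cite{KT}, the simple objects satisfy
\begin{equation}\label{KL}
[\mathsf L(\bl)]=\sum_\bmu\mathsf m\bigl(\tilde a(\bmu),\tilde a(\bl)\bigr)\,[\Delta(\bmu)].
\end{equation}
\item The KZ functor is fully faithful on projectives and identifies the centre of $\mathcal O$ with that of the Hecke algebra \cite{GGOR}.
\item Parabolic restriction and induction are exact, biadjoint and commute with KZ. On classes of standard objects, restriction agrees with restriction of group representations \cite{BE,Sh}.
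\end{itemize}

Let $\mathbf 1=((d),\emptyset)$. Moves never increase the largest entry. The largest entry of $\tilde a(\mathbf 1)$ exceeds all entries of every other $\tilde a(\bmu)$, with one exception. The exception is $(\emptyset,(d))$ for $s=0$ and even $N$, and this arises from $\mathbf 1$ by a move. So $\mathbf 1$ is maximal, and $\Delta(\mathbf 1)$ is projective. Its restriction to $W_\nu$ is then a projective standard object. Hence $P_\nu=\Ind^W_{W_\nu}\Res^W_{W_\nu}\Delta(\mathbf 1)$ is projective, and KZ sends it to $1_\nu V^{\otimes d}$.

As in \cite{MW}, we obtain an exact contravariant functor $F=\Hom(\bigoplus_\nu P_\nu,-)^\vee$ from $\mathcal O$ to $S(N,d)$-modules. It sends simple objects to irreducible modules or to zero. By adjunction, $\dim1_\nu F\Delta(\bmu)$ is the multiplicity of $\mathbf 1|_{W_\nu}$ in $\bmu|_{W_\nu}$. So $\ch F\Delta(\bmu)=\mathsf s_\bmu$.

Since $\lambda_n^-\ge s$, the added entries of $\tilde a(\bl)$ are smaller than all entries of $a(\bl)$. Whenever $\mathsf s_\bmu\ne0$, the vector $\tilde a(\bmu)$ has the same added entries. Lemma~\ref{delete} removes them one at a time. So \eqref{KL} gives
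\[
\ch F\mathsf L(\bl)=\sum_\bmu\mathsf m(\bmu,\bl)\,\mathsf s_\bmu.
\]
By Lemma~\ref{mono}, this has the top term $X^{\nu}$ with coefficient $1$, where $\nu=\nu(\bl)$. By Lemma~\ref{schur}, $F\mathsf L(\bl)$ is therefore an irreducible highest weight module, and its top weight space is $1_\nu F\Delta(\bl)$.

It remains to compute $\sE_j(z)$ on this line. Put $d'=\nu_0+\dots+\nu_j$ and $W'=W(B_{d'})\times S_{\nu_{j+1}}\times\dots\times S_{\nu_n}$. By \eqref{Ej}, $\sE_j(z)1_\nu$ is induced by the central element $\prod_{k\le d'}(1-zJ_k)$ of the Hecke algebra of $W'$. Decompose $\Res^W_{W'}\Delta(\bl)$ according to central characters. The summand that contributes to the line involves a constituent of $\bl|_{W'}$ which contains $\mathbf 1|_{W_\nu}$. The $W(B_{d'})$-factor of such a constituent is a subdiagram of $\bl$ of size $d'$ contained in the rows $\le j$. So it consists of exactly these rows. Thus $\sE_j(z)$ acts as it does on the top of $W(\bl)$, and the highest weight is $\chi_\bl$.
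\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
If $q^{e^2}=-1$, then $e$ is odd. So by Lemma~\ref{sign} we may assume $q^{e^2}=1$. Lemma~\ref{factor}, together with \eqref{cl1} and \eqref{cl2} for the parameter $u^*$, gives the stated form of $\chi$. By Theorem~\ref{T2},
\[
\ch\mathbb L(\chi)=\ch\mathbb L(\chi_\bl)\cdot\bigl(\ch\mathbb L^*(\chi^*)\bigr)(X^e).
\]
The first factor is given by Propositions~\ref{nonres} and~\ref{res}, and the second by Section~\ref{sec-classical}.
\end{proof}

\appendix
\section{Two lemmas on the affine Bruhat order}

The first lemma is a cancellation rule of the kind studied in \cite{He}.

\begin{lem}\label{delete}
Let $a,b\in\Z^r$ and let $h$ be the least entry of $b$. Suppose $a_i=h$ whenever $b_i=h$, and let $p$ be the first such position. Then deleting the $p$-th entry from both vectors does not change $\mathsf m(a,b)$.
\end{lem}
\begin{proof}
For small $\varepsilon>0$, the point $b^\circ=(b_i-\varepsilon b_i+\varepsilon^2i)_i$ is interior to the alcove of $w_b$. Indeed, it lies on the same side as the fundamental alcove of every wall through $b$. The terms of $\mathsf m(a,b)$ correspond to the points $a^\circ$ near $a$ that arise from $b^\circ$ by moves.

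Moves never decrease the least entry, which is $b_p^\circ$ at the start. The entries of $a^\circ$ are, modulo $e$, a permutation of those of $b^\circ$. So an entry of $a^\circ$ near $h$ has the form $h-\varepsilon b_i+\varepsilon^2i$, and it is at least $b_p^\circ$, which forces $b_i=h$. Hence the entries of $a^\circ$ in the positions with $b_i=h$ are a permutation of those of $b^\circ$. In particular the value $b_p^\circ$ survives, in a position $\ge p$. A move involving the least entry either increases it or carries it to an earlier position. So no move in a chain from $b^\circ$ to $a^\circ$ involves the position $p$.

Thus deleting the $p$-th entry matches the terms of the two sums, and it identifies the Bruhat graphs of the corresponding intervals. A reflection order on $\widehat S_r$ restricts to one on the reflection subgroup $\widehat S_{r-1}$. The $R$-polynomials count the increasing paths in the Bruhat graph \cite{Dy}. So the $R$-polynomials, the length differences and the Kazhdan--Lusztig polynomials of the two intervals agree.
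\end{proof}

\begin{lem}\label{mono}
Let $\bl$ be cylindric, let $\bmu\ne\bl$ be a bipartition, and suppose $a(\bmu)$ arises from $a(\bl)$ by moves. Then $\nu(\bmu)<\nu(\bl)$.
\end{lem}
\begin{proof}
Call the first $m$ positions plus positions and the others minus positions. Fix $j\in\R$, and let $S_j$ be the set of positions with row index $\le j$. For $b\in\Z^N$ and $|S|=|S_j|$ put
\[
\varphi_b(S)=\sum_{p\in S}b_p-\pi(S),\qquad\pi(S)=e\max\bigl(0,\ \#\{\text{minus positions in }S\}-j\bigr),
\]
and let $\Phi_j(b)=\max_S\varphi_b(S)$.

Let $b'$ arise from $b$ by a move $(p,p',k)$. Then $\varphi_{b'}(S)\le\varphi_b(S)$ unless $p'\in S$ and $p\notin S$. In that case, with $S'=S\cup\{p\}\setminus\{p'\}$,
\begin{equation}\label{swap}
\varphi_{b'}(S)=\varphi_b(S')-ke+\pi(S')-\pi(S)\le\varphi_b(S').
\end{equation}
The inequality holds because $\pi(S')>\pi(S)$ forces $p>p'$, and hence $k\ge1$. So moves do not increase $\Phi_j$.

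For $b=a(\bl)$, both blocks decrease strictly, and the entries with row index $i\geq1$ satisfy $b_i^+\le b_i^-\le b_i^++e$. Hence $S_j$ is the unique maximiser of $\varphi_b$. This gives $\sum_{S_j}a(\bmu)_p\le\Phi_j(a(\bmu))\le\sum_{S_j}a(\bl)_p$ for all $j$, so $\nu(\bmu)\le\nu(\bl)$.

Suppose equality holds. Then every $\Phi_j$ is constant along the chain of moves. We show by induction that each move is a transposition inside one block. Let $b$ be a permutation of $a(\bl)$ inside the blocks, and consider the next move $(p,p',k)$. Two entries that come from the same row admit no move. So for some $j$ the unique maximiser $S^*$ of $\varphi_b$ contains exactly one of $p$ and $p'$. It contains $p$, since otherwise $\Phi_j$ would increase. By \eqref{swap}, a maximiser $S$ for $b'$ must then satisfy $S'=S^*$, $k=0$ and $\pi(S)=0$. Now $k=0$ gives $p<p'$, and $\pi(S)=0$ shows that $p$ and $p'$ lie in the same block. Thus $a(\bmu)$ is a permutation of $a(\bl)$ inside the blocks, which forces $\bmu=\bl$.
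\end{proof}

\end{document}
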